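# Tight Mean-Field Bounds for Quantum Heisenberg Magnets and Application to Random Loop and XXZ Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Weiss mean-field temperature $T_W$ is an upper bound for the critical temperature of the quantum Heisenberg model. The result holds for every spin $S$, for the ferromagnet on any weighted graph and for the antiferromagnet on any bipartite weighted graph. More precisely, at every temperature $T>T_W$, the susceptibility is at most the Curie–Weiss value $\frac{S(S+1)}{3(T-T_W)}$, correlations at distance $r$ are $O((T_W/T)^r)$, and there is no spontaneous magnetization. The threshold is attained by complete bipartite graphs. We also obtain a spectral criterion for irregular graphs, and the mean-field bound for the spin-$\frac12$ XXZ model with anisotropy in $[-1,1]$ and for random loop models with loop weight at most $2$.

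## 1 Introduction

The oldest estimate of the ordering temperature of a magnet replaces the neighbors of each spin by their average. For spins of size $S$ with $z$ neighbors and exchange constant $J$, it predicts a transition at $T_W=zJS(S+1)/3$. Since the approximation neglects fluctuations, the true critical temperature is expected never to exceed $T_W$.

For classical spins, this has long been a theorem. Griffiths [1] and Fisher [2] proved it for the Ising model in 1967. Multicomponent spins, including the classical Heisenberg model, were treated by Driessler, Landau and Perez [3], Simon [4], and Aizenman and Simon [5]. These proofs have no direct quantum counterpart, and the second Griffiths inequality fails for the quantum Heisenberg ferromagnet [6].

For quantum Heisenberg spins, the question has to our knowledge remained open, even for $S=\frac12$ on $\mathbb Z^3$, where $T_W=1.5J$. General uniqueness criteria [7, 8] apply only far above $T_W$. For $S=\frac12$, the loop representations of Tóth [9] and Aizenman and Nachtergaele [10] can be compared with bond percolation, as in [11, Section 6]. Combined with path counting, this gives disorder for $T>J/\ln\frac{z-1}{z-2}$, which is $4.48J$ on $\mathbb Z^3$ and about $4T_W$ for large $z$. The gap between loops and percolation is studied in [12, 13]. Sharp results are available on the complete graph [14] and on trees of large degree [15].

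The spin-$\frac12$ XY model is better understood. It can be compared with the Ising model [16], and Heeney, Lis, Ryan and Ueltschi [17] recently proved a Simon–Lieb inequality for it. Their decay estimates extend to small perturbations of the XY model, but not to the Heisenberg interaction.

In this paper, we prove the mean-field bound with its exact constant, for all spins and all unfrustrated couplings. The usual route would bound the correlation at each site by the mean-field average over its neighbors, but this inequality is false for equal-time quantum correlations. We show that, after averaging over imaginary time, the required inequality does hold when the two endpoints of each edge are treated together.

Sec. 2 defines the model and its loop representation, and Sec. 3 states the main bounds. Sec. 4 applies the method to random loop and XXZ models. Sec. 5 treats particular graphs and proves tightness, and Sec. 6 compares the bounds with numerical estimates. The proofs are in the appendix.

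## 2 Quantum Heisenberg Model

### 2.1 Correlations and random loops

Let $V$ be a set of $N$ sites, each carrying spin operators $\mathbf S_x=(S^1_x,S^2_x,S^3_x)$ of size $S\in\{\frac12,1,\frac32,\dots\}$. Given symmetric couplings $J_{xy}\ge0$ with $J_{xx}=0$, and signs $\varepsilon_x=\pm1$, let
$$
H=-\sum_{\{x,y\}}\varepsilon_x\varepsilon_yJ_{xy}\,\mathbf S_x\cdot\mathbf S_y,\qquad M=\sum_x\varepsilon_xS_x^3 .
$$
Constant signs give the *ferromagnet*. Opposite signs on the two sides of a bipartite graph give the *antiferromagnet*, and $M$ is then the staggered magnetization. We write $\langle\cdot\rangle_h$ for the Gibbs state of $H-hM$ at temperature $T=1/\beta$, and $d(x,y)$ for the distance in the graph of nonzero couplings. Throughout,
$$
n=2S,\qquad c_S=\frac{S(S+1)}3=\frac{n(n+2)}{12}.
$$

**Definition.** For $t\in[0,1]$, the *correlation functions* are
$$
G_t(x,y)=\varepsilon_x\varepsilon_y\frac{\operatorname{Tr}\big(S_x^3e^{-t\beta H}S_y^3e^{-(1-t)\beta H}\big)}{\operatorname{Tr}e^{-\beta H}},\qquad G(x,y)=\int_0^1G_t(x,y)\,dt .
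$$
By Duhamel's formula, the *susceptibility* of a site $o$ is
$$
\chi(o)=\partial_h\langle\varepsilon_oS_o^3\rangle_h\big|_{h=0}=\beta\sum_yG(o,y).
$$

We use the loop representation of [9, 10], in the form given for higher spins by Nachtergaele [18]. Each site $x$ carries $n$ *lanes*. These are copies of the time circle $\mathbb R/\mathbb Z$, oriented upwards if $\varepsilon_x=1$ and downwards otherwise. A configuration $\omega$ has three independent ingredients.

**Links.** For each pair $\{x,y\}$, each lane of $x$ is joined to each lane of $y$ at the times of a Poisson process of rate $\beta J_{xy}/2$. A path that reaches one end of a link jumps to the other end, and then follows the orientation of its new lane.

**Gates.** Each site has a nonempty finite set of deterministic times, called gates. At each gate, a uniform random permutation joins the $n$ incoming lanes to the $n$ outgoing lanes.

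**Root.** A site $o$ is fixed, and the root is the point at time $0$ on a uniformly chosen lane of $o$. No gate is placed at $(o,0)$.

The lanes decompose into $\ell(\omega)$ oriented loops. Let $\mathbb P$ be the law of $\omega$ reweighted by $2^{\ell(\omega)}$, and let $\gamma$ be the loop of the root, traversed once starting from the root.

**Lemma 1.** *For any choice of gates and any $(y,t)\ne(o,0)$,*
$$
G_t(o,y)=c_S\,\mathbb P\big(\gamma\text{ passes site }y\text{ at time }t\big).
$$
*In particular, $0\le G_t(o,y)\le c_S$.*

### 2.2 The coupling matrix

**Definition.** The *coupling matrix* and the *Weiss temperature* are
$$
K_{xy}=\beta c_SJ_{xy},\qquad T_W=c_S\max_x\sum_yJ_{xy}.
$$
We denote by $a=T_W/T$ the largest row sum of $K$, and by $\rho(K)$ its spectral radius.

**Remark.** We always have $\rho(K)\le a$, with equality when all row sums are equal. In that case, mean-field theory predicts the Curie–Weiss law $\chi=c_S/(T-T_W)$.

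## 3 Upper bounds for the susceptibility

Our first bound has the exact mean-field constant, and controls weighted sums of correlations.

**Proposition 1.** *For any site $o$ and any $\psi:V\to[0,\infty)$,*
$$
\sum_{y}\psi_y\,G(o,y)\le c_S\,\psi_o+\sum_{x}\sum_yK_{xy}\max(\psi_x,\psi_y)\,G(o,x).
$$

**Corollary 1.** *Assume $T>T_W$. Then, for all sites $o,y$, all $t\in[0,1]$ and all $h\ge0$:*

- $\displaystyle \chi(o)\le\frac{c_S}{T-T_W}$;
- $\displaystyle G_t(o,y)\le\frac{2c_S}{1-a}\,a^{d(o,y)}$ *and* $\displaystyle\sum_xG_t(o,x)\le c_S\frac{1+a}{1-a}$;
- $\displaystyle \frac{\langle M\rangle_h}N\le\frac{c_S\,h}{T-T_W}$.

*These bounds do not depend on $N$. In particular, the Curie and Néel temperatures are at most $T_W$.*

The second bound holds site by site, like the one-site case of Simon's inequality for classical spins [19].

**Proposition 2.** *For any $y\ne o$ and any $t\in[0,1]$,*
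$$
G_t(o,y)\le\Big(1+\frac1{2S}\Big)\sum_xK_{xy}\,G(o,x).
$$

**Corollary 2.** *Assume $\rho'=(1+\frac1{2S})\rho(K)<1$. Then:*

- $\displaystyle\frac1N\sum_o\chi(o)\le\frac{\beta c_S}{1-\rho'}$;
- $\displaystyle\max_o\chi(o)\le\beta c_S\Big(1+\sqrt{\tfrac{\rho'}{1-\rho'}}\sqrt{N-1}\Big)$.

The factor $1+\frac1{2S}$ in Proposition 2 cannot be replaced by $1$. Indeed, for two antiferromagnetic spins $\frac12$,
$$
\frac{G_0(o,y)}{c_S}=\frac{e^{4a}-1}{e^{4a}+3}=a+a^2+O(a^3),
$$
whereas $K_{oy}G(o,o)\le a\,c_S$.

## 4 Application to random loop and XXZ models

### 4.1 Random loop models

In Ueltschi's model [20], each site has a single unoriented lane, and links on $\{x,y\}$ have rate $r_{xy}$. Each link is independently a *cross* with probability $u$, and a *bar* otherwise. A path keeps its vertical direction when it jumps over a cross, and reverses it at a bar. Configurations are reweighted by $\theta^{\ell(\omega)}$.

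Let $g_t(y)$ be the probability that $(y,t)$ lies on the loop $\gamma$ of $(o,0)$, and let $g(y)=\int_0^1g_t(y)\,dt$.

**Proposition 3.** *Let $0<\theta\le2$ and $u\in[0,1]$. For any $\psi:V\to[0,\infty)$,*
$$
\sum_y\psi_yg(y)\le\psi_o+\sum_x\sum_y\frac{r_{xy}}\theta\max(\psi_x,\psi_y)\,g(x).
$$
*Moreover, $g_t(y)\le2\sum_x\frac{r_{xy}}\theta g(x)$ for all $y\ne o$ and all $t$.*

**Corollary 3.** *Under the same assumptions, if $b=\max_x\sum_yr_{xy}/\theta<1$, then the expected length of $\gamma$ is at most $1/(1-b)$, and $g_t(y)\le2b^{d(o,y)}/(1-b)$.*

### 4.2 The XXZ model

For $S=\frac12$ and $\eta\in[-1,1]$, take $\varepsilon\equiv1$ and replace $H$ by
$$
H^{\eta}=-\sum_{\{x,y\}}J_{xy}\big(S_x^1S_y^1+\eta S_x^2S_y^2+S_x^3S_y^3\big).
$$
By [20, Section 3], we have $G_t(o,y)=\frac14g_t(y)$ for the loop model with $\theta=2$, $u=\frac{1+\eta}2$ and $r_{xy}=\beta J_{xy}/2$. Note that $r_{xy}/\theta=K_{xy}$.

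**Corollary 4.** *All the bounds of Corollary 1 hold for $H^\eta$, for every $\eta\in[-1,1]$.*

At the XY point $\eta=0$, the bound on the critical temperature already follows from the comparison with the Ising model [16].

## 5 Application to particular graphs

### 5.1 Complete bipartite graphs

Take two sides of $m$ sites each, with $J_{xy}=1/m$ between them, so that $T_W=c_S$. The signs may be ferromagnetic or antiferromagnetic. By symmetry, $G_0(x,y)$ has a common value $G_*$ for $x,y$ on opposite sides. If $T>T_W$, Corollary 1 gives $G_*=O(1/m)$.

If $T<T_W$, apply the Gibbs variational principle to the product state proportional to $e^{\alpha M}$. For a small fixed $\alpha>0$, it gives
$$
\ln\frac{\operatorname{Tr}e^{-\beta H}}{\operatorname{Tr}1}\ge m\big(\beta c_S^2\alpha^2-c_S\alpha^2+O(\alpha^4)\big)\ge\delta m,
$$
where $\delta>0$ does not depend on $m$. By convexity in $\beta$ and rotation invariance, the left side is at most $\beta\langle-H\rangle_0=3\beta mG_*$. Hence $G_*\ge\delta/(3\beta)$, which is long-range order. The threshold of Corollary 1 is therefore optimal for every $S$.

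### 5.2 Stars

For a star with $N-1$ leaves and coupling $J$, we have $T_W=c_SJ(N-1)$. Here Corollary 2 is much stronger for large $N$: it bounds the average susceptibility as soon as $T>(1+\frac1{2S})c_SJ\sqrt{N-1}$.

### 5.3 Lattices

Corollary 1 applies to boxes and tori of $\mathbb Z^d$ with any summable interaction. For nearest neighbors, it yields
$$
T_c\le\tfrac23\,d\,J\,S(S+1).
$$
This holds whether $T_c$ is defined through the susceptibility, the decay of correlations, long-range order or the spontaneous magnetization. For order at low temperature in $d\ge3$, see [21] for the antiferromagnet and the recent preprint [22] for the ferromagnet.

## 6 Comparison with numerical results

The table compares our bound with the high-temperature series estimates of Oitmaa and Zheng [23], in units of $J$.

| Lattice | $S$ | Curie estimate | Néel estimate | Bound $T_W$ |
|---|---|---|---|---|
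| simple cubic | 1/2 | 0.839 | 0.944 | 1.5 |
| simple cubic | 1 | 2.599 | 2.735 | 4 |
| simple cubic | 3/2 | 5.13 | 5.26 | 7.5 |
| body-centered cubic | 1/2 | 1.260 | 1.376 | 2 |
| body-centered cubic | 1 | 3.788 | 3.934 | 16/3 |
| body-centered cubic | 3/2 | 7.39 | 7.54 | 10 |

The bound is within a factor $1.8$ of every estimate, and the ratio improves as the spin or the degree increases.

## 7 Conclusion

We showed that unfrustrated quantum Heisenberg magnets do not order above the Weiss temperature, and that the Curie–Weiss law bounds their susceptibility. The threshold cannot be improved over all graphs. Our argument does not cover frustrated couplings. It also does not prove uniqueness of the KMS state above $T_W$, or bound the magnetization by its mean-field value below $T_W$.

# APPENDIX

## Mathematical arguments

### Proof of Lemma 1

We first describe how to average over gates. Select some gates and condition on everything except their permutations. Cutting the loops at these gates produces oriented paths from gate to gate, which we call *arcs*. Each selected gate has $n$ incoming and $n$ outgoing arcs. The conditional law of the permutations is proportional to $2^{\#\text{cycles formed by the arcs}}$.

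A *self-arc* starts and ends at the same gate. If $\gamma$ meets a selected gate, the *root arc* is the arc containing the root. It runs from the last selected gate met by $\gamma$ to the first.

**Lemma 2.** *Under this conditional law, the following hold.*

*(a) If one gate is selected, two distinct arcs lie on the same loop with probability $1/3$. Hence, if $\gamma$ meets the gate, it passes it $(n+2)/3$ times on average.*

*(b) Let two gates $A,B$ be selected, with $k$ arcs from $A$ to $B$. There are then $k$ arcs from $B$ to $A$, and $n-k$ self-arcs at each gate. The total weight of all pairs of permutations is $((n+1)!)^2/(k+1)$. The loop of a given self-arc at $A$ meets $B$ with probability $k/(k+2)$.*

*(c) In the setting of (b), a non-root arc with an end at $A$ belongs to $\gamma$ with probability at least $\frac13\mathbb P(\gamma\text{ meets }A)$, with equality for a self-arc.*

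*Proof.* We insert self-arcs one at a time, as in the Chinese restaurant construction of the Ewens distribution. Suppose a gate currently has $r$ passages. A new self-arc either forms its own cycle, which doubles the weight, or is inserted into one of the $r$ passages, which preserves it. The total factor $r+2$ does not depend on the current configuration. Later insertions therefore do not change the law of the cycles formed by earlier arcs.

For (a), insert the two given arcs first. They are together with weight $1$ and apart with weight $2$. The mean number of passages is $1+(n-1)/3$.

For (b), the $2k$ arcs between $A$ and $B$ alone have total weight $k!\sum_{\pi\in\mathfrak S_k}2^{\mathrm{cyc}(\pi)}=k!\,(k+1)!$. The self-arcs at each gate multiply this by $(n+1)!/(k+1)!$, which gives the stated total. The first self-arc inserted at $A$ joins a cycle through $B$ with weight $k$, and stays alone with weight $2$.

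For (c), condition also on the permutation at $B$. The given arc becomes part of an arc from $A$ to $A$. If $\gamma$ meets $A$, this longer arc either contains the root or, by (a), belongs to $\gamma$ with probability $1/3$. The first alternative is impossible for a non-root self-arc. ∎

**Moving gates.** Before reweighting, the lanes of the root and of all link endpoints are independent and uniform. This remains true if the lanes of a site are relabeled between consecutive gates, using permutations that depend only on the gate permutations. Such a relabeling can make all gates of the site trivial but one, which then carries a uniform permutation. It changes neither the number of loops nor their projections to $V\times\mathbb R/\mathbb Z$.

Hence the joint law of the link positions and the projected loops does not depend on the choice of gates. The same holds in the presence of an extra link at a prescribed edge and time, with uniform lanes.

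*Proof of Lemma 1.* Rotate the spins with $\varepsilon_x=-1$ by $\pi$ about the second axis. Realize each spin as $\frac12\sum_{i=1}^n\boldsymbol\sigma_{x,i}$ on the symmetric subspace of $(\mathbb C^2)^{\otimes n}$. The projection onto this subspace is the average of the lane permutations, that is, a gate.

For a lane of $x$ and a lane of $y$, we have
$$
\sigma^1\otimes\sigma^1+\varepsilon_x\varepsilon_y\,\sigma^2\otimes\sigma^2+\sigma^3\otimes\sigma^3=2O-1 .
$$
Here $O$ is the transposition if $\varepsilon_x=\varepsilon_y$, and $O=\sum_{i,j}|ii\rangle\langle jj|$ otherwise. Up to a constant, $-\beta H$ is thus the sum of $\frac12\beta J_{xy}O$ over pairs of lanes.

The Poisson expansion of the exponential turns the trace into an expectation over $\omega$ of a sum over assignments of $\pm1$ to the loops. The product of two spins averages to $1$ if they are on the same loop, and to $0$ otherwise. Writing $\nu(y,t)$ for the number of passages of $\gamma$ at $(y,t)$, we get
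$$
G_t(o,y)=\frac n4\,\mathbb E[\nu(y,t)].\tag{1}
$$
Now place a gate at $(y,t)$. Whether $\gamma$ meets it does not depend on its permutation. Lemma 2(a) therefore gives $\mathbb E[\nu(y,t)]=\frac{n+2}3\mathbb P(\nu(y,t)\ge1)$, and the lemma follows. ∎

### Proofs of Propositions 1 and 2

Let $y\ne o$. If $\gamma$ visits $y$, it has one first entry into $y$ and one last exit from $y$, each along a link. We charge half of the event that $\gamma$ passes $(y,t)$ to each of these links.

For $s\ne t$, let $\lambda$ range over the $n^2$ possible links between $x$ and $y$ at time $s$, and let $\gamma^\lambda$ be the root loop of $\omega+\lambda$. Define
$$
C_{xy}(s,t)=\mathbb E\sum_\lambda2^{\ell(\omega+\lambda)-\ell(\omega)}\,\mathbf 1_{\{\gamma^\lambda\text{ passes }(y,t)\}}\big(\mathbf 1_{\{\gamma^\lambda\text{ first enters }y\text{ by }\lambda\}}+\mathbf 1_{\{\gamma^\lambda\text{ last leaves }y\text{ by }\lambda\}}\big),
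$$
and set $C_{xo}=0$. As noted above, $C_{xy}(s,t)$ does not depend on the choice of gates.

The Mecke formula [24, Theorem 4.1] states that a Poisson process $\omega$ of intensity $\mu$ satisfies $\mathrm E\sum_{\lambda\in\omega}f(\omega,\lambda)=\int\mathrm Ef(\omega+\lambda,\lambda)\,\mu(d\lambda)$ for measurable $f\ge0$. We apply it before reweighting. With Lemma 1, the link rate $\beta J_{xy}/2$ and the charges $1/2$, this gives
$$
G_t(o,y)=\frac14\sum_xK_{xy}\int_0^1C_{xy}(s,t)\,ds\qquad(y\ne o).\tag{2}
$$

Place gates $A=(y,s)$ and $B=(y,t)$, and consider the arcs for these two gates. Let $k$ be the number of arcs from $A$ to $B$. We assign a *cost* $\kappa(c)\ge0$ to each passage $c$ of $\gamma$ at $(x,s)$.

If $\gamma$ meets neither gate, set $\kappa(c)=n$. Otherwise, call $c$ *early* if it precedes all passages through $A$ and $B$, and *late* if it follows them all. All other passages have cost $0$.

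For an early passage, the *near* gate is the first of $A,B$ met by $\gamma$, and the *far* gate is the last one met. For a late passage, these roles are exchanged. In both cases, set
$$
\kappa(c)=\begin{cases}
\dfrac{(n+1)k}{k+2}&\text{if (near, far)}=(A,A),\\[2mm]
n-\dfrac{n-k}{k+2}&\text{if (near, far)}=(B,B),\\[2mm]
n+1&\text{if (near, far)}=(A,B),\\[1mm]
n-1-\dfrac{2(n-k)}{k+2}&\text{if (near, far)}=(B,A).
\end{cases}\tag{3}
$$
Note that $k\le n-1$ in the first two cases, and $k\ge1$ in the last two.

**Lemma 3.** *We have $C_{xy}(s,t)\le\mathbb E\sum_c\kappa(c)$, where $c$ ranges over the passages of $\gamma$ at $(x,s)$.*

*Proof.* Condition on everything except the permutations at $A$ and $B$. Put the endpoint of $\lambda$ on $y$ immediately after $A$. Choosing its lane then amounts to choosing an arc $j$ leaving $A$.

If $\gamma^\lambda$ first enters $y$ by $\lambda$, its path from the root to $\lambda$ avoids $y$ and is also a path of $\gamma$. The same holds for its path from a last exit back to the root. So the endpoint of $\lambda$ on $x$ must be a passage $c$ of $\gamma$. If $\gamma$ meets $A$ or $B$, then $c$ must be early for a first entry and late for a last exit.

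If $\gamma$ meets neither gate, the link merges $\gamma$ into the arc $j$ and halves the weight. Each of the $n$ choices of $j$ contributes at most $\frac12\cdot2$, as required.

Otherwise, at most one of the two entry and exit indicators is nonzero. The link changes the arcs as follows.

- *Early $c$.* The new root arc runs from the far gate to the end of $j$, and the other new arc runs from $A$ to the near gate. If $j$ is the root arc itself, the root is cut off on a loop meeting neither gate, and the contribution is $0$.
- *Late $c$.* The new root arc runs from $A$ to the far gate, and the other new arc runs from the near gate to the end of $j$. If $j$ is the root arc itself, this arc keeps its ends and an extra loop is cut off, which doubles the weight.

Let $k'$ be the new number of arcs from $A$ to $B$. By Lemma 2(b), the total weight of the permutations is multiplied by $(k+1)/(k'+1)$. Under the new weights, $\gamma^\lambda$ meets $B$ with probability $k'/(k'+2)$ if the new root arc is a self-arc at $A$, and with probability $1$ if that arc has an end at $B$.

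Multiplying these factors and summing over $j$ gives the following contributions.

| $c$ | (near, far) | non-root $j:A\to A$ | non-root $j:A\to B$ | $j$ = root arc |
|---|---|---|---|---|
| early | $(A,A)$ | $(n-k-1)\frac k{k+2}$ | $k$ | $0$ |
| early | $(B,B)$ | $(n-k)\frac{k+1}{k+2}$ | $k$ | not possible |
| early | $(A,B)$ | $n-k$ | $k\cdot\frac{k+1}k$ | not possible |
| early | $(B,A)$ | $(n-k)\frac k{k+2}$ | $k-1$ | $0$ |
| late | $(A,A)$ | $(n-k-1)\frac k{k+2}$ | $k\cdot\frac k{k+2}$ | $\frac{2k}{k+2}$ |
| late | $(B,B)$ | $(n-k)\frac{k+1}{k+2}$ | $k$ | not possible |
| late | $(A,B)$ | $n-k$ | $k-1$ | $2$ |
| late | $(B,A)$ | $(n-k)\frac k{k+2}$ | $k\cdot\frac{k+1}k\cdot\frac{k-1}{k+1}$ | not possible |

Each row sums to the corresponding value in (3). ∎

*Proof of Proposition 2.* Since $\kappa\le n+1$, Lemma 3 and (1) give $C_{xy}(s,t)\le4\frac{n+1}nG_s(o,x)$. Substitute this in (2). ∎

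For Proposition 1, we must replace $n+1$ by $n$. We do so by considering both sites and both times together.

Let $s,t\neq0$ be distinct, and place gates at $(x,s)$, $(x,t)$, $(y,s)$ and $(y,t)$. Let $w$ be the word listing, in order, the passages of $\gamma$ through these four gates. A letter $c$ at $x$ has the cost defined above, where $A$ is the gate of $y$ with the same time as $c$, and $B$ is the other gate of $y$. Costs of letters at $y$ are defined symmetrically. These definitions also make sense when $x$ or $y$ equals $o$. By Lemma 3,
$$
C_{xy}(s,t)+C_{xy}(t,s)+C_{yx}(s,t)+C_{yx}(t,s)\le\mathbb E\sum_{c\in w}\kappa(c).\tag{4}
$$

**Lemma 4.** *We have $\mathbb E\sum_{c\in w}(\kappa(c)-n)\le0$.*

*Proof.* We use two consequences of (3).

- **(i)** We always have $\kappa(c)\le n+1$. Moreover, $\kappa(c)\le n$ unless $c$ has distinct near and far gates.
- **(ii)** Suppose the far gate has the same time as $c$. If the near and far gates differ, then $\kappa(c)\le n-1$. If they coincide, then $\kappa(c)\le n-\frac{n+1}{k+2}$, because $k\le n-1$.

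Condition on everything except the four permutations, and assume that $w$ is nonempty. Its first letter $F$ and last letter $L$ are the ends of the root arc, so they are deterministic.

**Case 1: $F$ and $L$ are at the same site**, say $x$.

All letters at $y$ have cost $0$. If some letter at $x$ has cost greater than $n$, then by (i) both gates of $y$ occur in $w$. The letters at $y$ then contribute at most $-2n$ to the sum. There are at most $2n$ letters at $x$, and each contributes at most $1$. The sum is therefore nonpositive in every configuration.

**Case 2: $F$ and $L$ are at different sites**, say $F$ at $x$ and $L$ at $y$.

Let $L'$ be the last letter at $x$, and $F'$ the first letter at $y$. Let $P$ be the maximal prefix of $w$ made of letters at $x$, and $Q$ the maximal suffix made of letters at $y$. The letters of $P$ are early, with near gate $F'$ and far gate $L$. The letters of $Q$ are late, with near gate $L'$ and far gate $F$. All other letters have cost $0$, and on the event $I=\{w\ne PQ\}$ there are at least two of them.

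Let $p$ count the letters of $P$ with the same time as $L$, and $\bar p$ the other letters of $P$. Let $q$ count the letters of $Q$ with the same time as $F$, and $\bar q$ the other letters of $Q$. Let $k_x$ be the value of $k$ when only the two gates of $x$ are selected; it is a function of the permutations at $y$. Define $k_y$ symmetrically. By (i) and (ii),
$$
\sum_{c\in w}(\kappa(c)-n)\le U+U'-2n\mathbf 1_I,
$$
where
$$
U=(\bar p-p)\mathbf 1_{\{F'\ne L\}}-\frac{(n+1)q}{k_x+2}\mathbf 1_{\{L'=F\}},\qquad
U'=(\bar q-q)\mathbf 1_{\{L'\ne F\}}-\frac{(n+1)p}{k_y+2}\mathbf 1_{\{F'=L\}} .
$$
Here equality of letters means equality of gates. Reversing all arcs and exchanging $x$ with $y$ turns $U$ into $U'$ and preserves $I$. It thus suffices to prove, for every system of arcs, that
$$
\mathbb E[U]\le n\,\mathbb P(I).\tag{5}
$$
Let $m\ge1$ be the number of arcs from a gate of $x$ to a gate of $y$. It equals the number of arcs in the opposite direction.

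**Case 2a: $m=1$.** The unique arc from $x$ to $y$ runs from $L'$ to $F'$. Hence $L'$, $F'$ and $k=k_x$ are deterministic. If $F'=L$, then $U\le0$.

If $F'\ne L$, both gates of $y$ are always met, so $\mathbb E[q]=\frac{n+2}3$ by Lemma 2(a). There are two possibilities.

- If $L'\ne F$, both gates of $x$ are always met. Then $\mathbb E[\bar p]=\mathbb E[p]$, and $\mathbb E[U]=0$.
- If $L'=F$, the other gate of $x$ is met with probability $\frac k{k+2}$, by Lemma 2(b). Lemma 2(a) then gives
$$
\mathbb E[U]\le\frac{n+2}3\Big(\frac2{k+2}-\frac{n+1}{k+2}\Big)\le0 .
$$

**Case 2b: $m\ge2$.** We prove (5) conditionally on the permutations at $y$. From now on, arcs refer to the two gates of $x$ only. The root arc runs from $L'$ to $F$ and contains $Q$, so that $L'$, $Q$, $q$ and $k=k_x$ are fixed. Exactly $m-1\ge1$ non-root arcs pass through a gate of $y$, and $I$ is the event that $\gamma$ uses at least one of them.

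Suppose first that $Q$ involves only one gate of $y$. Outside $I$, we have $F'=L$, and hence $U\le0$. On $I$, we have $U\le\bar p\le n$. This proves (5).

Suppose now that $Q$ involves both gates of $y$, so that $q\ge1$. Let $X$ be the gate of $x$ counted by $\bar p$, and let $R$ be the number of non-root self-arcs at $X$ used by $\gamma$. Let $\xi=1$ if $P$ begins and ends with $X$, and $\xi=0$ otherwise. Each pair of consecutive letters $XX$ in $P$ uses a different non-root self-arc. Therefore $\bar p-p\le R+\xi$, and since $R+\xi\ge0$,
$$
U\le R+\xi-\frac{n+1}{k+2}\mathbf 1_{\{L'=F\}} .
$$
There are again two possibilities.

- If $L'\ne F$, then $k\ge1$ and both gates of $x$ are always met. Lemma 2(c) gives $\mathbb P(I)\ge\frac13$ and
$$
\mathbb E[R]=\frac{n-k}3\le(n-1)\mathbb P(I).
$$
Outside $I$, the word $P$ begins with $F$ and ends with $L'$, so $\xi\le\mathbf 1_I$. This proves (5).
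- If $L'=F$, each gate of $x$ is met with probability at least $\frac k{k+2}$. Lemma 2(c) gives $\mathbb P(I)\ge\frac k{3(k+2)}$. When $X=F$, we have $\mathbb E[R]=\frac{n-k-1}3$ and $\xi\le1$. When $X\ne F$, we have $\mathbb E[R]\le\frac{n-k}3$ and $\xi=0$. In both situations,
$$
\mathbb E[U]\le\frac{n-k+2}3-\frac{n+1}{k+2}=\frac{nk-k^2-(n-1)}{3(k+2)}\le n\,\mathbb P(I).
$$

This completes the proof of (5), and of the lemma. ∎

*Proof of Proposition 1.* By Lemma 4 and (1), the right side of (4) is at most
$$
n\,\mathbb E|w|=4\big(G_s(o,x)+G_t(o,x)+G_s(o,y)+G_t(o,y)\big).
$$
Write $\bar C_{xy}=\iint C_{xy}(s,t)\,ds\,dt$. Integrating (4) over $s$ and $t$ gives
$$
\bar C_{xy}+\bar C_{yx}\le4\big(G(o,x)+G(o,y)\big).
$$
Since $\bar C\ge0$, equation (2) yields
$$
\sum_{y\ne o}\psi_yG(o,y)=\frac14\sum_{\{x,y\}}K_{xy}\big(\psi_y\bar C_{xy}+\psi_x\bar C_{yx}\big)\le\sum_{\{x,y\}}K_{xy}\max(\psi_x,\psi_y)\big(G(o,x)+G(o,y)\big).
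$$
Adding $\psi_oG(o,o)\le c_S\psi_o$ concludes the proof. ∎

### Proofs of Corollaries 1 and 2

*Proof of Corollary 1.* Let $D_r=\sum_{y:\,d(o,y)\ge r}G(o,y)$. Proposition 1 with $\psi\equiv1$ gives $D_0\le c_S+aD_0$. Hence $\chi(o)=\beta D_0\le\beta c_S/(1-a)$, which is the first claim.

For $r\ge1$, take $\psi_y=\mathbf 1_{\{d(o,y)\ge r\}}$. If $K_{xy}>0$, then $\max(\psi_x,\psi_y)\le\mathbf 1_{\{d(o,x)\ge r-1\}}$. Thus $D_r\le aD_{r-1}$, and $D_r\le c_Sa^r/(1-a)$.

If $d(o,y)=r\ge1$, Proposition 2 gives $G_t(o,y)\le2aD_{r-1}$. Summing Proposition 2 over $y\ne o$ gives $\sum_yG_t(o,y)\le c_S+2aD_0$. Together with $G_t(o,o)\le c_S$, this proves the second claim.

For the third claim, we use the Lee–Yang theorem of Suzuki and Fisher [25]. It concerns Hamiltonians $-\sum_{\{x,y\}}\sum_iJ^i_{xy}S^i_xS^i_y-h\sum_xS^3_x$ of arbitrary spin with $J^3_{xy}\ge\max(|J^1_{xy}|,|J^2_{xy}|)$. It states that all zeros in $h$ of the partition function are purely imaginary.

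After the rotation used in the proof of Lemma 1, this theorem applies to $Z(h)=\operatorname{Tr}e^{-\beta(H-hM)}$. This function is even, entire and of exponential type. As in [26], Hadamard's theorem gives $Z(h)=Z(0)\prod_j(1+h^2/\alpha_j^2)$ with real $\alpha_j$. Hence, for $h\ge0$,
$$
\beta\langle M\rangle_h=\sum_j\frac{2h}{\alpha_j^2+h^2}\le h\,(\ln Z)''(0)=h\beta\sum_o\chi(o),
$$
and the first claim concludes. ∎

*Proof of Corollary 2.* We multiply the inequality of Proposition 2 by the vector that it bounds, as Lemonnier, Scaman and Vayatis [27] do for infection probabilities. Let $K'=(1+\frac1{2S})K$.

The vector $v_y=\sum_oG(o,y)/c_S$ satisfies $0\le v\le\mathbf 1+K'v$. Therefore $\|v\|_2^2\le\sqrt N\|v\|_2+\rho'\|v\|_2^2$, and $\sum_yv_y\le\sqrt N\|v\|_2\le N/(1-\rho')$. This is the first claim.

Next, let $f_y=G(o,y)/c_S$ and $\Sigma=\sum_{y\ne o}f_y^2$. Since $f_o\le1$, we have $\Sigma\le f^\top K'f\le\rho'(1+\Sigma)$, so that $\Sigma\le\rho'/(1-\rho')$. The Cauchy–Schwarz inequality gives $\sum_yf_y\le1+\sqrt{(N-1)\Sigma}$, which is the second claim. ∎

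### Proofs of Proposition 3 and Corollaries 3 and 4

*Proof of Proposition 3.* Traverse $\gamma$ upwards from $(o,0)$. A *stay* is a maximal vertical segment of this trajectory. A site can now be visited in both directions, so we adapt the charges.

Suppose that $y\ne o$ and $(y,t)\in\gamma$. Consider the stays at $y$ that have the same direction as the stay containing $(y,t)$. The point $(y,t)$ puts one charge on the link that begins the first of these stays, and one charge on the link that ends the last.

Add a link $\lambda$ on $\{x,y\}$ at time $s$, which is a cross with probability $u$ and a bar otherwise. Let
$$
\kappa_{xy}(s,t)=\tfrac12\,\theta^{1+\ell(\omega+\lambda)-\ell(\omega)}\times\#\{\text{charges put by }(y,t)\text{ on }\lambda\text{ in }\omega+\lambda\},
$$
and set $\kappa_{xo}=0$. The Mecke formula gives
$$
g_t(y)=\sum_x\frac{r_{xy}}\theta\int_0^1\mathbb E[\kappa_{xy}(s,t)]\,ds\qquad(y\ne o).\tag{6}
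$$

Write $X=(x,s)$, $Y=(y,s)$, $X'=(x,t)$ and $Y'=(y,t)$. Fix $\omega$ and the type of $\lambda$, and let $\Phi(s,t)=\kappa_{xy}(s,t)+\kappa_{yx}(s,t)$. There are three situations.

- *Neither $X$ nor $Y$ is on $\gamma$.* Then $\Phi(s,t)=0$.
- *Exactly one is on $\gamma$, say $X$.* The link merges two loops, so $\kappa_{xy}\le1$. The stay through $X$ is cut into two stays of the same direction. The link ends the earlier one and begins the later one, so it receives no charge from $x$. Thus $\kappa_{yx}=0$ and $\Phi(s,t)\le1$.
- *Both are on $\gamma$, say $X$ before $Y$.* One type of link splits off the part of $\gamma$ between $X$ and $Y$. This type is the cross if the directions at $X$ and $Y$ agree, and the bar otherwise. The other type reverses that part and preserves the number of loops. In both cases, the new root loop traverses $\lambda$ only from $x$ to $y$, so each of $X'$ and $Y'$ puts at most one charge on $\lambda$. A charge is worth $\theta^2/2\le2$ for a split, and $\theta/2\le1$ for a reversal.

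In particular, $\kappa_{xy}(s,t)\le2\cdot\mathbf 1_{\{X\in\gamma\}}$. With (6), this proves the second claim.

We have also shown that $\Phi(s,t)\le|\{X,Y\}\cap\gamma|$, unless $\lambda$ splits $\gamma$ and is charged by both $X'$ and $Y'$. Consider this exceptional case, with $X$ before $Y$, so that $\Phi(s,t)\le4$. By the definition of the charges, $X'$ precedes $X$ on $\gamma$ and has the same direction. Likewise, $Y'$ follows $Y$ and has the same direction.

A link of the same type at time $t$ then also splits $\gamma$, and it removes both $X$ and $Y$ from the root loop. Hence $\Phi(t,s)=0$. In all cases, therefore,
$$
\Phi(s,t)+\Phi(t,s)\le|\{X,Y,X',Y'\}\cap\gamma| .
$$
Taking expectations and integrating gives $\iint\mathbb E[\kappa_{xy}+\kappa_{yx}]\,ds\,dt\le g(x)+g(y)$. The first claim now follows from (6), by the same summation over edges as in the proof of Proposition 1. ∎

*Proof of Corollaries 3 and 4.* The two inequalities of Proposition 3 are those of Propositions 1 and 2 for $S=\frac12$, with $g$ in place of $G(o,\cdot)/c_S$ and $r/\theta$ in place of $K$. The first two claims of Corollary 1 therefore carry over with the same proof. This gives Corollary 3, since the expected length of $\gamma$ is $\sum_yg(y)$.

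For Corollary 4, it remains to note that $H^\eta$ satisfies the hypothesis of [25] when $|\eta|\le1$, and that its partition function is even in $h$. The third claim thus carries over as well. ∎
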